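# Bounded symbols between vector-valued model spaces, and one-component rigidity for arbitrary exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Looi proved that every bounded truncated Toeplitz operator on a scalar model space $K_\theta$ has a bounded symbol if and only if $\theta$ is one-component. We solve the same problem for operators between any two model spaces of finite multiplicity, where a second obstruction appears. We also show that equality of the Carleson embedding classes of $K_\theta$ for any one pair of exponents $1\le p<q<\infty$ forces $\theta$ to be one-component. The Ma–Looi theorem is a special case of each result. Finally, we determine the order of the rank-one symbol constant for every inner function.

## 1. Introduction

For a nonconstant inner function $\theta$ on the unit disc $\mathbb D$, put $K_\theta=H^2\ominus\theta H^2$ and $\Omega_\theta(r)=\{|\theta|<r\}$. Following Cohn [C], $\theta$ is *one-component* if $\Omega_\theta(r)$ is connected for some $r\in(0,1)$. We write $m$ for normalized Lebesgue measure on $\mathbb T$.

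### Previous results

**Symbols.** Ma [M, Theorem 1.1] and Looi [L, Theorem 1.1] proved a conjecture from [BCFMT]: every bounded truncated Toeplitz operator on $K_\theta$ has a bounded symbol if and only if $\theta$ is one-component. Sufficiency is due to Baranov, Bessonov and Kapustin [BBK]. Operators between two different model spaces are studied in [CP, CJKP], and matrix-valued operators without bounded symbols appear in [O]. I know of no characterization in either setting.

**Embeddings.** Let $\mathcal C_p(\theta)$ be the set of finite positive measures $\mu$ on $\mathbb T$ such that
$$\int|f|^p\,d\mu\le C\|f\|_p^p\qquad\text{for all }f\in K_\theta\cap C(\overline{\mathbb D}).$$
Aleksandrov [A] proved that $\theta$ is one-component if and only if its embedding classes coincide for *all* $p>0$; see also [CFT, §3.2]. By [BBK, Theorem 2.4], the Ma–Looi theorem says exactly that $\mathcal C_1(\theta^2)=\mathcal C_2(\theta^2)$ if and only if $\theta$ is one-component. This concerns one pair of exponents, and only squares of inner functions.

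**Constants.** Let $\beta(A)$ be the infimum of the $L^\infty$ norms of the symbols of $A$. Put
$$T_af=f(a)\frac{\theta-\theta(a)}{z-a},\qquad R_*(\theta)=\sup_{a\in\mathbb D}\frac{\beta(T_a)}{\|T_a\|},$$
$$\delta=1-\inf\{r\in(0,1):\Omega_\theta(r)\text{ is connected}\},$$
with $\delta=0$ if there is no such $r$. Ma's Theorem 1.2 and Lemma 3.1 give $R_*\gtrsim 1/(\delta\log(e/\delta))$, and he shows that a degree-two family attains this order. Looi bounds $\sup_A\beta(A)/\|A\|$ by a constant times the reciprocal width of a covering annulus. He also proves the optimal estimate $\sup_A\beta(A)/\|A\|\lesssim R_*\log(e+R_*)$.

### New results

A square matrix inner function $\Theta$ is *pure* if $\|\Theta(0)\|<1$. For scalars this means nonconstant. Purity is only a normalization, since a constant unitary summand does not contribute to $K_\Theta=H^2(\mathbb C^n)\ominus\Theta H^2(\mathbb C^n)$.

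Let $\Theta_1,\Theta_2$ be pure inner functions of finite sizes $n_1,n_2$. Let $\mathcal T(\Theta_1,\Theta_2)$ consist of the bounded operators $A:K_{\Theta_1}\to K_{\Theta_2}$ that have a *symbol*, that is, an $n_2\times n_1$ matrix function $\Phi\in L^2$ with
$$\langle Af,g\rangle=\int\langle\Phi f,g\rangle\,dm\qquad\text{for all bounded }f\in K_{\Theta_1},\ g\in K_{\Theta_2}.$$

**Theorem A.** *Put $\Theta=\Theta_1\oplus\Theta_2$ and $\theta=\det\Theta$. The following are equivalent.*

1. *Every operator in $\mathcal T(\Theta_1,\Theta_2)$ has a bounded symbol.*
2. *There is $B<\infty$ such that $\beta(A)\le B\|A\|$ for all rank-one $A\in\mathcal T(\Theta_1,\Theta_2)$.*
3. *For some $r<1$, the set $\{|\theta|<1/2\}$ lies in a single component of $\{\|\Theta\|<r\}$.*
4. *The function $\theta$ is one-component, and $1-\|\Theta(z)\|\ge c\,(1-|\theta(z)|)$ on $\mathbb D$ for some $c>0$.*

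The Ma–Looi characterization is the case $n_1=n_2=1$, $\Theta_1=\Theta_2$. For two scalar functions we obtain the following.

**Corollary.** *Let $\theta_1,\theta_2$ be nonconstant inner functions. Every bounded truncated Toeplitz operator $K_{\theta_1}\to K_{\theta_2}$ has a bounded symbol if and only if $\theta_1$ is one-component and $1-|\theta_1|\asymp1-|\theta_2|$ on $\mathbb D$.*

**Example.** Let $\sigma=\exp\frac{z+1}{z-1}$, and let $\psi$ be the Blaschke product with zeros $1-2^{-k}$. Both are one-component [CFT, §2.2], and
$$1-|\sigma(z)|\asymp\min\Big\{1,\frac{1-|z|}{|1-z|^2}\Big\},\qquad 1-|\psi(z)|\lesssim\sum_k\frac{2^{-k}(1-|z|)}{(|1-z|+2^{-k})^2}\lesssim\frac{1-|z|}{|1-z|}.$$
Thus the pair $(\sigma,\sigma\psi)$ has the bounded symbol property. The pair $(\sigma,\psi)$ does not, because $|\psi|\to1$ along the horocycle $|\sigma|=1/2$. The property also fails on $K_{\operatorname{diag}(\sigma,\psi)}$, although both diagonal entries and the determinant are one-component.

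**Theorem B.** *Let $\theta$ be a nonconstant inner function and $1\le p<q<\infty$. Then*
$$\theta\text{ is one-component}\iff\mathcal C_p(\theta)=\mathcal C_q(\theta)\iff\mathcal C_q(\theta)\subset\mathcal C_p(\theta).$$
*More precisely, if $\theta$ is not one-component and $1<q<\infty$, there is a nonnegative $w\in L^1$ such that $w\,dm$ belongs to $\mathcal C_q(\theta)$ and to no $\mathcal C_p(\theta)$ with $1\le p<q$.*

The Ma–Looi theorem is the case $(p,q)=(1,2)$, applied to $\theta^2$. The equivalence is false for $0<p<q<1$, as shown at the end of Section 5. We do not treat $p<1\le q$.

**Theorem C.** *For every nonconstant inner function, with absolute constants,*
$$R_*(\theta)\asymp\frac1{\delta\log(e/\delta)},$$
*both sides being infinite when $\delta=0$.*

The new part of Theorem C is the upper bound. It shows that Ma's lower bound gives the true order for every $\theta$.

Implicit constants are absolute in Lemma 5 and Section 6. Elsewhere they may depend on the given inner functions and exponents.

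## 2. Preliminaries

### Sublevel sets

Write
$$\tau_a(z)=\frac{a-z}{1-\bar az},\qquad P_a(\zeta)=\frac{1-|a|^2}{|\zeta-a|^2},\qquad t(z)=1-|\theta(z)|,\qquad \theta^\sharp(z)=\frac{(1-|z|^2)|\theta'(z)|}{1-|\theta(z)|^2}.$$
Let $\Delta(\zeta,r)$ denote an open Euclidean disc. For holomorphic $\varphi:\mathbb D\to\mathbb D$, the Schwarz–Pick lemma gives
$$\frac{1-|\varphi(z)|}{1-|\varphi(b)|}\le\frac{4|1-\bar bz|^2}{(1-|z|^2)(1-|b|^2)}.\tag{2.1}$$
In particular, $|\varphi_k(0)|\to1$ implies $|\varphi_k|\to1$ locally uniformly. The same holds for the norms of pure matrix inner functions, by considering their matrix coefficients.

We also use the following principle.

**(P)** A continuous, bounded, nonnegative subharmonic function on $\mathbb D$ with radial limit $0$ almost everywhere is zero. Indeed, its circular means increase and tend to $0$.

**Lemma 1.** *Let $\theta$ be a nonconstant inner function.*

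*(a) On each component of $\Omega_\theta(r)$, $r<1$, one has $\inf|\theta|=0$. Hence connectedness of $\Omega_\theta(r)$ persists as $r$ increases.*

*(b) If $\varphi:\mathbb D\to\mathbb D$ is holomorphic and $|\varphi|\le r$ on a path from $0$ to $c$ in $\mathbb D$, then $|\varphi|\le\sqrt r$ on $[0,c]$.*

*(c) If $\theta^\sharp\ge1/2$ on $\{|\theta|>\rho\}$, then $\Omega_\theta(r)$ is connected for $\rho<r<1$.*

Parts (a) and (b) are classical. Part (c) is [M, Lemma 3.1] and [L, Lemma 2.2].

*Proof.* (a) Otherwise apply (P) to the function equal to $\log(r/|\theta|)$ on the component and to $0$ elsewhere.

(b) Rotate so that $c>0$. The path and its reflection in $\mathbb R$ form a closed curve. This curve has odd winding number about each point of $(0,c)$ not on it. On the curve, $|\varphi(z)\overline{\varphi(\bar z)}|\le r$. Apply the maximum principle to this product.

(c) Fix $r_1\in(\rho,r)$. Choose a smooth $\chi:[0,1]\to[0,1]$ vanishing near $[0,\rho]$ and equal to $1$ on $[r_1,1]$. Along the flow $\dot z=-\chi(|\theta|)\theta/\theta'$, the modulus $|\theta|$ does not increase. The hyperbolic speed is at most $2/(1-|\theta|^2)$, so the flow exists for all positive times. At time $\log(1/r_1)$ it maps $\mathbb D$ onto a connected subset of $\Omega_\theta(r)$. Every point of $\Omega_\theta(r)$ is joined to this subset by its trajectory, which stays in $\Omega_\theta(r)$. ∎

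### Analytic continuation

When $|\theta(0)|<1/2$, put
$$\Omega=\Omega_\theta(1/2),\qquad \Omega^*=\bigcup_{c\in\Omega}[0,c],\qquad d(z)=\operatorname{dist}(z,\Omega),\qquad \Sigma=\overline\Omega\cap\mathbb T.$$
Let $Cf=\theta\bar z\bar f$ be the usual conjugation on $K_\theta$. Let $Y$ be the linear span of the products $fg$ with $f,g\in K_\theta$. For $h\in Y$, the function $\tilde h=\theta^2\bar z^2\bar h$ also lies in $Y$.

The function $\theta$ and all elements of $K_\theta$ continue analytically across $\mathbb T\setminus\Sigma$. If $\zeta\in\mathbb T\setminus\Sigma$, then $h\in Y$ continues to $\Delta(\zeta,d(\zeta))$, and
$$|h(z)|\le4|\tilde h(1/\bar z)|\qquad(z\in\Delta(\zeta,d(\zeta)),\ |z|>1).\tag{2.2}$$
Indeed, $z^*=1/\bar z$ lies in the same disc, so $|\theta(z^*)|\ge1/2$. The continuation is $h(z)=z^{-2}\,\overline{\tilde h(z^*)/\theta(z^*)^2}$.

### Kernels and symbols

For $x\in\mathbb C^n$, the bounded functions
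$$k_ax=\frac{(I-\Theta\,\Theta(a)^*)x}{1-\bar az},\qquad \tilde k_ax=\frac{(\Theta-\Theta(a))x}{z-a}$$
belong to $K_\Theta$. They satisfy $\langle f,k_ax\rangle=\langle f(a),x\rangle$ and
$$\|k_ax\|^2=\frac{|x|^2-|\Theta(a)^*x|^2}{1-|a|^2},\qquad\|\tilde k_ax\|^2=\frac{|x|^2-|\Theta(a)x|^2}{1-|a|^2}.\tag{2.3}$$
In particular, bounded functions are dense in $K_\Theta$.

With $(u\otimes v)f=\langle f,v\rangle u$,
$$\tilde k_a^{\Theta_2}y\otimes k_a^{\Theta_1}x\quad\text{has the bounded symbol}\quad\frac{\Theta_2\,yx^*}{z-a}.\tag{2.4}$$
To see this, multiply the symbol by $f$. The product differs from $\langle f(a),x\rangle\Theta_2y/(z-a)$ by an element of $\Theta_2H^2$, and $\Theta_2(a)y/(z-a)$ is orthogonal to $H^2$.

The unitary involution
$$U_af=\frac{\sqrt{1-|a|^2}}{1-\bar az}\,f\circ\tau_a$$
maps $K_\Theta$ onto $K_{\Theta\circ\tau_a}$ and transforms a symbol $\Phi$ into $\Phi\circ\tau_a$. It sends both kinds of kernels at $b$ to multiples of those at $\tau_a(b)$. Thus the conditions in Theorem A, the constant $B$, and the quantities $R_*$ and $\delta$ are invariant under composition with $\tau_a$. Also $(\theta\circ\tau_a)^\sharp(0)=\theta^\sharp(a)$.

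We may likewise multiply each $\Theta_i$ on both sides by constant unitaries. Taking adjoints interchanges $\Theta_1$ and $\Theta_2$.

Let $Lf=(f-f(0))/z$ and $E=I-\Theta\,\Theta(0)^*$. Purity makes $E^{-1}$ bounded and analytic. The closed subspace $\mathcal K=E^{-1}K_\Theta$ of $H^2$ contains the constants, because $Ex=k_0x$. It is $L$-invariant, because
$$EF-EF(0)=zE\,LF\tag{2.5}$$
is an element of $K_\Theta$ vanishing at $0$. Here $EF(0)$ means $E$ times the constant vector $F(0)$. We write $F_k$ for the Taylor coefficients of $F$.

The next lemma is Sarason's shift-invariance criterion [S], in the generality we need.

**Lemma 2.** *A bounded operator $A:K_{\Theta_1}\to K_{\Theta_2}$ belongs to $\mathcal T(\Theta_1,\Theta_2)$ if and only if*
$$\langle Af,g\rangle=\langle ALf,Lg\rangle\qquad\text{whenever }f(0)=0,\ g(0)=0.$$
*In particular, $\mathcal T(\Theta_1,\Theta_2)$ is norm closed.*

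*Proof.* Necessity is immediate for bounded $f,g$. These are dense among the functions vanishing at $0$, since the projection $f\mapsto f-E\,E(0)^{-1}f(0)$ preserves boundedness.

Conversely, put $\alpha(F,G)=\langle AE_1F,E_2G\rangle$ on $\mathcal K_1\times\mathcal K_2$. By (2.5) and the Riesz representation theorem, there are matrix functions $\Psi,X\in H^2$ such that
$$\alpha(F,G)-\alpha(LF,LG)=\alpha(F_0,G)+\alpha(F-F_0,G_0)=\langle\Psi F_0,G\rangle+\langle F,XG_0\rangle.$$
Apply this to $L^kF,L^kG$ and sum over $k\ge0$. For bounded $F,G$ we obtain
$$\alpha(F,G)=\sum_k\big(\langle z^kF_k,\Psi^*G\rangle+\langle X^*F,z^kG_k\rangle\big)=\int\langle(\Psi+X^*)F,G\rangle\,dm.$$
Hence $(E_2^{-1})^*(\Psi+X^*)E_1^{-1}$ is a symbol of $A$. ∎

## 3. Theorem A: necessity and the geometric conditions

Lemma 2 and the open mapping theorem give (1)⇒(2). We now assume (2) and prove (3). Write $n=n_1+n_2$ and $\theta_i=\det\Theta_i$.

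### Step 1: the determinant is one-component

Fix $a$ with $s=|\theta(a)|>0$, and put $\varepsilon=\sqrt{1-s^2}$. By invariance, assume that $a=0$ and $\Theta(0)=\operatorname{diag}(s_1,\dots,s_n)$ with $0<s_j<1$. Then $s=\prod s_j$ and $1-s_j^2\le\varepsilon^2$.

Let $S=S_1\oplus S_2$ be the compression of multiplication by $z$ to $K_\Theta$, so that $S^*=L$. For $f\in K_\Theta$ we have $zf\perp z\Theta H^2$, and therefore
$$zf-Sf=\Theta\xi,\qquad\text{where }\xi\in\mathbb C^n,\quad\langle\xi,x\rangle=\langle f,\tilde k_0x\rangle.\tag{3.1}$$
By (2.3), both $\|zf-Sf\|$ and $|f(0)|$ are at most $\varepsilon\|f\|$. If $A$ has a bounded symbol $\Phi$, then
$$\langle(S_2A-AS_1)f,g\rangle=\langle\Phi(zf-S_1f),g\rangle-\langle z\Phi f,g(0)\rangle.$$
Consequently,
$$\|S_2A-AS_1\|\le2\varepsilon\,\beta(A).\tag{3.2}$$

Let $u_j$ and $v_j$ be the normalizations of $k_0e_j$ and $\tilde k_0e_j$. On $\mathbb T$,
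$$|k_0e_j|^2=|\tilde k_0e_j|^2=1+s_j^2-2s_j\operatorname{Re}\Theta_{jj}.$$
Multiplying by $z$ and integrating gives
$$\langle Su_j,u_j\rangle=\langle Sv_j,v_j\rangle=-\frac{s_j\overline{\Theta_{jj}'(0)}}{1-s_j^2}=:\omega_j.$$

For $i\le n_1<j$, the operator $A=v_j\otimes u_i$ has norm one and belongs to $\mathcal T(\Theta_1,\Theta_2)$ by (2.4). Applying (3.2) to the vector $u_i$ yields
$$\|Sv_j-\omega_iv_j\|\le2B\varepsilon.$$
Thus $|\omega_j-\omega_i|\le2B\varepsilon$. Since $\|Sv_j\|\ge1-\varepsilon$, also $|\omega_i|\ge1-(2B+1)\varepsilon$. All the $\omega_k$ therefore lie within $4B\varepsilon$ of $\omega_1$, and every convex combination of them has modulus at least $1-(6B+1)\varepsilon$.

Jacobi's formula gives
$$\frac{\theta'(0)}{\theta(0)}=\sum_k\frac{\Theta_{kk}'(0)}{s_k}=-\sum_k\bar\omega_k\,\frac{1-s_k^2}{s_k^2}.$$
Since $\sum_k(1-s_k^2)\ge1-s^2$, we conclude that
$$\theta^\sharp(a)\ge s\big(1-(6B+1)\sqrt{1-s^2}\big).$$
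The right side tends to $1$ as $s\to1$. By Lemma 1(c), there is $r\in(1/2,1)$ such that $U=\Omega_\theta(r)$ is connected.

### Step 2: if one function degenerates, the other behaves as if it had finite degree

**Claim.** *Let $\{i,j\}=\{1,2\}$ and suppose $\|\Theta_j(a_k)\|\to1$. Then, along a subsequence,*
$$\lim_{\rho\uparrow1}\ \limsup_{k\to\infty}\ \max_{|b|=\rho}\big(1-|\theta_i(\tau_{a_k}(b))|^2\big)=0.\tag{3.3}$$

By symmetry take $(i,j)=(1,2)$. Let $f\in K_{\Theta_1}$ satisfy $f(0)=0$, and let $\Phi$ be a bounded symbol of an operator $A$. For $g\in K_{\Theta_2}$,
$$\langle Af,g\rangle-\langle ALf,Lg\rangle=\Big\langle\int\Phi f\,dm,\ g(0)\Big\rangle.$$
By purity, $g(0)$ ranges over all of $\mathbb C^{n_2}$. Hence the vector $\int\Phi f\,dm$ does not depend on the choice of $\Phi$, and its norm is at most $\beta(A)\|f\|_1$. Computing it for the symbol (2.4) by Cauchy's formula gives
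$$|\langle(Lf)(b),x\rangle|\,|\Theta_2(b)y|\le\beta(\tilde k_by\otimes k_bx)\,\|f\|_1.\tag{3.4}$$

Choose a unit vector $y$ on which $\Theta_2(b)$ attains its norm, and maximize over unit vectors $x$. From (2), (2.3) and $|f(b)|\le|(Lf)(b)|$ we get
$$\|\Theta_2(b)\|\,|f(b)|\le B\,\frac{\sqrt{1-\|\Theta_2(b)\|^2}}{1-|b|^2}\,\|f\|_2.$$
Apply this to the pair $\Theta_1\circ\tau_{a_k},\ \Theta_2\circ\tau_{a_k}$. By (2.1), $\|\Theta_2\circ\tau_{a_k}\|\to1$ locally uniformly. So the norm $\eta_k(b)$ of evaluation at $b$ on
$$N_k=\{f\in K_{\Theta_1\circ\tau_{a_k}}:f(0)=0\}$$
tends to $0$ locally uniformly in $b$.

The orthogonal complement of $N_k$ in $K_{\Theta_1\circ\tau_{a_k}}$ has an orthonormal basis $g_{k,1},\dots,g_{k,n_1}$. Decompose $k_bx$ into its components in $N_k$ and in this complement, and sum $\|k_bx\|^2$ over an orthonormal basis of $\mathbb C^{n_1}$. Every square contraction $T$ satisfies $1-|\det T|^2\le\operatorname{tr}(I-TT^*)$, so
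$$\frac{1-|\theta_1(\tau_{a_k}(b))|^2}{1-|b|^2}\le\sum_{l=1}^{n_1}|g_{k,l}(b)|^2+n_1\eta_k(b)^2.$$
Along a subsequence, each $g_{k,l}$ converges locally uniformly to some $g_l\in H^2$. Since $(1-|b|^2)|g_l(b)|^2\to0$ as $|b|\to1$, this proves (3.3).

### Step 3: conclusion of (2)⇒(3)

It suffices to show that $\sup_U\|\Theta\|<1$. We use the following observation. If $a_k\in U$ and $|a_k|\to1$, then $\tau_{a_k}(U)$ is connected, contains $0$, and contains points of modulus tending to $1$. So for fixed $\rho\in(0,1)$ and all large $k$, there is $b$ with $|b|=\rho$ and $\tau_{a_k}(b)\in U$.

Suppose that $\sup_U\|\Theta\|=1$. By symmetry, assume $\|\Theta_2(a_k)\|\to1$ with $a_k\in U$. Purity forces $|a_k|\to1$. The Claim and the observation give $\sup_U|\theta_1|=1$.

Now choose a new sequence $a_k\in U$ with $|\theta_1(a_k)|\to1$. Then $\|\Theta_1(a_k)\|\to1$, and $|\theta_1\circ\tau_{a_k}|\to1$ locally uniformly. The Claim with $(i,j)=(2,1)$ and the observation give $\sup_U|\theta_1\theta_2|=1$. This contradicts $|\theta|<r$ on $U$, and proves (3).

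### Equivalence of (3) and (4)

Assume (4). By Lemma 1(a), some $\Omega_\theta(r)$ with $r>1/2$ is connected. On this set $\|\Theta\|\le1-c(1-r)$, which gives (3).

Assume (3), increasing $r$ so that $r>1/2$. Since $|\theta|\le\|\Theta\|$, the set $\Omega_\theta(1/2)$ lies in one component of $\Omega_\theta(r)$. By Lemma 1(a), there is no other component.

Define $\gamma\in(0,1)$ by $r=2^{-\gamma}$, and put
$$v=\log^+\frac{\|\Theta\|}{\max(|\theta|,1/2)^\gamma}.$$
This continuous, bounded, nonnegative function vanishes on $\{|\theta|\le1/2\}$ and is subharmonic elsewhere. Hence it is subharmonic on $\mathbb D$, and (P) gives $v=0$. It follows that $1-\|\Theta\|\ge\frac\gamma2(1-|\theta|)$, which is (4).

## 4. Theorem A: sufficiency

We need a form of the Volberg–Treil embedding theorem [VT], and include its proof.

**Lemma 3.** *Suppose $|\theta(0)|<1/2$. Let $\nu$ be a positive measure on $\mathbb T$ with $\int P_a\,d\nu\le\Lambda$ for all $a\in\Omega^*$. Then $\nu|_\Sigma\lesssim\Lambda m$, and*
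$$\int|h|\,d\nu\lesssim\Lambda\|h\|_1\qquad(h\in Y).$$

*Proof.* Let $\zeta\in\mathbb T$ and $d(\zeta)<\ell\le1$. Choose $c\in\Omega$ with $|c-\zeta|<\ell$. Then $a=(1-\ell)c/|c|$ belongs to $\Omega^*$, and $P_a\ge1/(9\ell)$ on $\mathbb T\cap\Delta(\zeta,\ell)$. Since also $\nu(\mathbb T)\le\Lambda$, we get
$$\nu(\Delta(\zeta,\ell))\le9\Lambda\ell\qquad(\ell\ge d(\zeta),\ \ell>0).\tag{4.1}$$
Thus every arc $I$ meeting $\Sigma$ satisfies $\nu(I)\lesssim\Lambda m(I)$. This proves the first assertion and bounds $\int_\Sigma|h|\,d\nu$.

Put $h^*(\xi)=\sup_{\rho<1}(|h(\rho\xi)|+|\tilde h(\rho\xi)|)$. The $H^1$ maximal theorem gives $\|h^*\|_1\lesssim\|h\|_1$. For $\zeta\notin\Sigma$, the mean value inequality on $\Delta(\zeta,d(\zeta)/4)$ and (2.2) give
$$|h(\zeta)|\lesssim\frac1{d(\zeta)}\int_{|\xi-\zeta|<d(\zeta)/2}h^*(\xi)\,dm(\xi).$$
In this integral $d(\zeta)/2<d(\xi)<3d(\zeta)/2$. By Fubini's theorem and (4.1),
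$$\int_{\mathbb T\setminus\Sigma}|h|\,d\nu\lesssim\int_{\mathbb T\setminus\Sigma}h^*(\xi)\,\frac{\nu(\Delta(\xi,d(\xi)))}{d(\xi)}\,dm(\xi)\lesssim\Lambda\|h\|_1.\qquad∎$$

**Proof of (3)⇒(1).** As in [BBK], we first represent the operator by a measure. We construct the measure by a unitary extension, in the manner of Cotlar and Sadosky.

By invariance, assume $|\theta(0)|<1/2$. Let $A\in\mathcal T(\Theta_1,\Theta_2)$ have norm at most $1/2$. On $K_\Theta=K_{\Theta_1}\oplus K_{\Theta_2}$, introduce the equivalent inner product
$$[f,g]=\Big\langle\begin{pmatrix}I&A^*\\A&I\end{pmatrix}f,\,g\Big\rangle.$$
By Lemma 2, the map $Lf\mapsto f$, defined for $f\in K_\Theta$ with $f(0)=0$, is isometric for this inner product. Extend it to a unitary operator $W$ on a larger Hilbert space.

For $F\in\mathcal K$, iteration of (2.5) gives
$$EF=\sum_{k<N}W^k(EF_k)+W^N(E\,L^NF).$$
The last term tends to $0$. By Abel summation,
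$$EF=\lim_{\rho\uparrow1}\sum_k\rho^kW^k(EF_k).$$

Let $\mathcal E$ be the spectral measure of $W$. Define a positive matrix measure $\mu$ by $\langle\mu(\cdot)x,y\rangle=[\mathcal E(\cdot)Ex,Ey]$. Write $d\mu=\Gamma\,d\nu$, where $\nu=\operatorname{tr}\mu$, $\Gamma\ge0$ and $\operatorname{tr}\Gamma=1$. By the spectral theorem, the map
$$\sum_k\rho^kW^k(EF_k)\longmapsto\Gamma^{1/2}F(\rho\,\cdot)$$
is isometric into $L^2(\nu;\mathbb C^n)$. Hence $\Gamma^{1/2}F(\rho\,\cdot)$ converges in that space as $\rho\uparrow1$, and
$$[EF,EG]=\lim_{\rho\uparrow1}\int\langle\Gamma(\zeta)F(\rho\zeta),G(\rho\zeta)\rangle\,d\nu(\zeta).\tag{4.2}$$

Take $EF=EG=k_ae_j$ and sum over $j$. Throughout $\mathbb D$, the singular values of $E^{-1}(I-\Theta\,\Theta(a)^*)$ are at least $(1-\|\Theta(a)\|)/2$. Therefore
$$\frac{(1-\|\Theta(a)\|)^2}{4}\int\frac{d\nu(\zeta)}{|1-\bar a\zeta|^2}\le\sum_j[k_ae_j,k_ae_j]\le\frac{2n}{1-|a|^2}.$$
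Condition (3) and Lemma 1(b), applied to $\langle\Theta x,y\rangle$ for unit vectors $x,y$, give $\|\Theta\|\le\sqrt r$ on $\Omega^*$. Thus $\nu$ satisfies the hypothesis of Lemma 3.

Since $\theta I=\Theta\operatorname{adj}\Theta$, we have $\theta H^2(\mathbb C^n)\subset\Theta H^2(\mathbb C^n)$. So all coordinates of elements of $K_\Theta$, including the entries of $E$, belong to $K_\theta$. They have radial limits $\nu$-almost everywhere, because they are analytic across $\mathbb T\setminus\Sigma$ and $\nu|_\Sigma\ll m$. The $L^2(\nu)$ limits in (4.2) therefore agree with the radial limits.

Consequently, for a finite sum $H=\sum_lf_lg_l^*$ with $f_l,g_l\in K_\Theta$,
$$\Big|\sum_l[f_l,g_l]\Big|=\Big|\int\operatorname{tr}\big(\Gamma E^{-1}H(E^{-1})^*\big)\,d\nu\Big|\lesssim\int\|H\|\,d\nu\lesssim\int\|H\|\,dm.$$
The last step is Lemma 3, since every entry of $\theta\bar zH$ belongs to $Y$.

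Thus $H\mapsto\sum_l[f_l,g_l]$ is well defined and bounded in the $L^1(m)$ norm. By the Hahn–Banach theorem, there is a matrix function $\Phi\in L^\infty$ with $[f,g]=\int\langle\Phi f,g\rangle\,dm$. Its lower left block is a bounded symbol of $A$. Theorem A is proved. ∎

**Proof of the Corollary.** For scalars, (4) says that $\theta=\theta_1\theta_2$ is one-component and $1-|\theta_1|\asymp1-|\theta_2|$. Under this comparability, every sublevel set of $\theta$ lies in a sublevel set of $\theta_1$, and conversely. If $\theta$ is one-component, choose $r,r'<1$ with
$$\Omega_{\theta_1}(1/2)\subset\Omega_\theta(r)\subset\Omega_{\theta_1}(r')$$
and the middle set connected. By Lemma 1(a), the last set is connected. The converse is symmetric. ∎

## 5. Proof of Theorem B

If $\theta$ is one-component, all the classes $\mathcal C_p(\theta)$ coincide by [A, Theorem 1.4]. It remains to construct $w$.

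Fix $1<q<\infty$ and let $u=q/(q-1)$. Write $K^p_\theta=H^p\cap\theta\overline{zH^p}$, and put
$$\lambda(a)=\|k_a\|_u^{-q},\qquad e_p(a)=\sup\{|f(a)|^p:f\in K_\theta^p,\ \|f\|_p\le1\}.$$
The function $\lambda$ is continuous, and $\int|k_a|^u\,dm=\lambda(a)^{1-u}$. We first replace point evaluations by boundary weights. We then find points where $\lambda e_p$ is large.

### Moving a point evaluation to the boundary

We combine two classical results, following the method of Rubio de Francia.

* **Vector-valued Kolmogorov inequality** [GR, Chapter V]. The Riesz projection satisfies
$$\Big\|\Big(\sum|P_+g_j|^q\Big)^{1/q}\Big\|_{1/2}\le C_q\Big\|\Big(\sum|g_j|^q\Big)^{1/q}\Big\|_1.$$
* **Maurey's factorization theorem** [Mau], [GR, Chapter VI]. Let $T$ be a linear map from a Banach space to $L^{1/2}(m)$. Suppose $\|(\sum|Tf_j|^q)^{1/q}\|_{1/2}\le N(\sum\|f_j\|^q)^{1/q}$ for all finite families. Then there is $G\ge0$ such that $\|Tf/G\|_q\le N\|f\|$ for all $f$, and $\int G^\kappa\,dm\le1$, where $1/\kappa=2-1/q$.

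**Lemma 4.** *For every $a\in\mathbb D$ there is a weight $w_a\ge0$ such that*
$$\lambda(a)\int|f|^qw_a\,dm\lesssim\|f\|_q^q\quad(f\in K_\theta^q),\qquad\int|f|^pw_a\,dm\ge e^{-2q}|f(a)|^p\quad(f\in H^p,\ p>0).$$

*Proof.* For $f\in K^q_\theta$, the Cauchy integral of $\bar\theta f$ vanishes in $\mathbb D$. Hence
$$f(z)=\int\frac{f\,(1-\theta(a)\bar\theta)}{1-z\bar\zeta}\,dm(\zeta)=\int f\,\overline{k_a}\;\frac{1-a\bar\zeta}{1-z\bar\zeta}\,dm(\zeta).$$
With $\tau=\tau_a$, we have the identity
$$\frac{1-a\bar\zeta}{1-\tau(z)\bar\zeta}=\frac{1-\bar az}{1-z\overline{\tau(\zeta)}}.$$
A change of variables therefore gives
$$f\circ\tau=(1-\bar az)\,P_+\big[\big((f\overline{k_a})\circ\tau\big)\,|\tau'|\big].$$
By the Kolmogorov and Hölder inequalities,
$$\Big\|\Big(\sum|f_j\circ\tau|^q\Big)^{1/q}\Big\|_{1/2}\lesssim\int\Big(\sum|f_j|^q\Big)^{1/q}|k_a|\,dm\le\|k_a\|_u\Big(\sum\|f_j\|_q^q\Big)^{1/q}.$$

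Take $G$ from Maurey's theorem for $Tf=f\circ\tau$, and set
$$w_a=P_a\cdot\max(1,G\circ\tau)^{-q}.$$
The first estimate follows by changing variables. Moreover, $\int\log^+G\,dm\le1/\kappa\le2$. By Jensen's inequality,
$$\int|f|^pw_a\,dm\ge\exp\int\big(p\log|f\circ\tau|-q\log^+G\big)\,dm\ge e^{-2q}|f(a)|^p.\qquad∎$$

### A test function for $p=1$

**Lemma 5.** *If $\theta^\sharp(0)\le1/2$, there is a nonzero $h\in K_\theta$ such that $zh\in K_\theta$ and*
$$\|h\|_1\lesssim|h(0)|\log(e/t(0)).$$
*Consequently, whenever $\theta^\sharp(a)\le1/2$,*
$$e_1(a)\gtrsim\frac1{(1-|a|)\log(e/t(a))}.\tag{5.1}$$

*Proof.* Put $s=|\theta(0)|$, $D=1-s^2$ and
$$h=k_0-D^{-1}\overline{\theta'(0)}\,\tilde k_0.$$
Then $h\perp\tilde k_0$, so $zh\in K_\theta$ by (3.1). Also $h(0)=D(1-\theta^\sharp(0)^2)\ge3D/4$, and $|h|\le2|k_0|$ on $\mathbb T$. The image of $m$ under $\theta$ is $P_{\theta(0)}\,dm$. Hence, as in [M, §4],
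$$\|k_0\|_1=D\int\frac{dm(\xi)}{|1-s\xi|}\lesssim D\log\frac e{1-s}.$$
This proves the first assertion.

For (5.1), construct $h$ for $\theta\circ\tau_a$. The function
$$f=\frac{1-|a|^2}{(1-\bar az)^2}\,h\circ\tau_a=U_a\Big(\frac{(1-\bar az)h}{\sqrt{1-|a|^2}}\Big)$$
belongs to $K_\theta$. It satisfies $\|f\|_1=\|h\|_1$ and $f(a)=h(0)/(1-|a|^2)$. ∎

### Separating the exponents

**Lemma 6.** *If $\theta$ is not one-component, there are sequences $(a_k)$ and $(a_k')$ in $\mathbb D$ such that*
$$\lambda(a_k')e_1(a_k')\ge e^k,\qquad\lambda(a_k)e_p(a_k)\gtrsim e^{k(1-p/q)}\quad\text{for each }p\in(1,q).$$

*Proof.* On $\mathbb T$ we have $|k_a(\zeta)|=|\theta(\zeta)-\theta(a)|/|\zeta-a|$. Thus
$$\int|k_a|^v\,dm\lesssim(1-|a|)^{1-v}\quad(v>1),\qquad\int|k_a|^2\,dm\le\frac{2t(a)}{1-|a|}.$$
If $u\ne2$, choose $v>1$ with $u$ strictly between $v$ and $2$, and apply Hölder's inequality. In every case there is $\gamma=\gamma(q)>0$ such that
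$$\lambda(a)\gtrsim(1-|a|)\,t(a)^{-\gamma}.\tag{5.2}$$
In the other direction, if $|\theta(c)|<1/2$, then $|k_c|\ge1/(2|\zeta-c|)$, so
$$\lambda(c)\lesssim1-|c|.\tag{5.3}$$

By Lemma 1(c), there are points with $\theta^\sharp\le1/2$ and $t$ arbitrarily small. At such points, (5.1) and (5.2) give $\lambda e_1\gtrsim t^{-\gamma}/\log(e/t)$. This produces $(a_k')$.

*Choice of $a_k$.* We use the criterion of Nicolau and Reijonen [NR, Theorem 1]. It states that $\theta$ is one-component if and only if, for all $b$ with $|\theta(b)|$ sufficiently close to $1$, the square
$$Q(b)=\{z\in\overline{\mathbb D}:|z|\ge|b|,\ |\arg z-\arg b|\le(1-|b|)/2\}$$
contains no zero of $\theta$ and has zero mass for its singular measure.

The zeros and the support of the singular measure lie in $\overline{\Omega_\theta(1/2)}$. Hence there are $b_k,c_k\in\mathbb D$ with
$$t_k:=t(b_k)\to0,\qquad|\theta(c_k)|<\tfrac12,\qquad|c_k-b_k|<2\ell_k,\qquad\ell_k:=1-|b_k|.$$
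Put $M_k=\min\{\lambda(b_k)/\ell_k,\ t_k^{-1/2}\}$. Then $M_k\to\infty$ by (5.2), and $M_kt_k\to0$. By (5.3) and continuity, for large $k$ there is $a_k\in[c_k,b_k]$ with
$$\lambda_k:=\lambda(a_k)=M_k\ell_k.$$

*The function $\theta$ is almost constant at scale $\lambda_k$.* The arc $I_k=\mathbb T\cap\Delta(b_k,2\ell_k)$ has measure comparable to $\ell_k$, and
$$\frac1{\ell_k}\int_{I_k}|\theta-\theta(a_k)|^u\,dm\lesssim\ell_k^{u-1}\|k_{a_k}\|_u^u=M_k^{1-u},\qquad\frac1{\ell_k}\int_{I_k}|\theta-\theta(b_k)|^2\,dm\lesssim t_k.$$
It follows that $\theta(a_k)-\theta(b_k)\to0$.

Fix $N>1$ and let $J_k=\mathbb T\cap\Delta(a_k,N\lambda_k)$. Then
$$\frac1{\lambda_k}\int_{J_k}|\theta-\theta(b_k)|^2\,dm\lesssim N^2\lambda_k\|k_{b_k}\|_2^2\lesssim N^2M_kt_k\to0.$$
Since $\theta$ is bounded and $m(J_k)\lesssim N\lambda_k$, we conclude that
$$\int_{J_k}|\theta-\theta(a_k)|^u\,dm=o(\lambda_k).$$

*Concentration of the kernel.* Splitting the following integral at $|\zeta-a_k|=N\lambda_k$ gives
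$$\int_{|\zeta-a_k|\ge\lambda_k/N}|k_{a_k}|^u\,dm\le\big(o(1)+CN^{1-u}\big)\lambda_k^{1-u},$$
with $C$ independent of $N$. Since $N$ is arbitrary, we may pass to a subsequence for which at least half of $\int|k_{a_k}|^u\,dm=\lambda_k^{1-u}$ comes from the set $\{|\zeta-a_k|<e^{-k}\lambda_k\}$.

Let $1<p<q$. The conjugate exponent $p'$ exceeds $u$, so Hölder's inequality on that set gives
$$\lambda_k^{-1/q}\lesssim\|k_{a_k}\|_{p'}\,(e^{-k}\lambda_k)^{1/p-1/q}.$$
Equivalently, $\lambda_k\|k_{a_k}\|_{p'}^p\gtrsim e^{k(1-p/q)}$.

Finally, $e_p(a)\gtrsim\|k_a\|_{p'}^p$. To see this, take a unit vector $\varphi\in L^p$ with $\langle\varphi,k_a\rangle=\|k_a\|_{p'}$. Its image under the bounded projection $P_+-\theta P_+\bar\theta$ onto $K_\theta^p$ has the value $\|k_a\|_{p'}$ at $a$. ∎

### The weight

Define
$$w=\sum_{k\ge1}k^{-2}\big(\lambda(a_k)w_{a_k}+\lambda(a_k')w_{a_k'}\big).$$
By Lemma 4, $\int|f|^qw\,dm\lesssim\|f\|_q^q$ on $K_\theta^q$. Taking $f=k_0$, which is bounded away from zero, shows that $w\in L^1$. Thus $w\,dm\in\mathcal C_q(\theta)$.

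Suppose that $w\,dm\in\mathcal C_p(\theta)$ for some $p\in[1,q)$. By Aleksandrov's density theorem (see [BBK, §1.2]), $K_\theta\cap C(\overline{\mathbb D})$ is dense in $K_\theta^p$. Fatou's lemma then extends the embedding inequality to all of $K_\theta^p$. The second estimate in Lemma 4 gives
$$\lambda(a_k)e_p(a_k)+\lambda(a_k')e_p(a_k')\lesssim k^2.$$
This contradicts Lemma 6, and proves Theorem B. ∎

**Failure for $p<q<1$.** Let $\theta$ be a Blaschke product whose zeros accumulate at every point of $\mathbb T$. It is not one-component, by the criterion of [NR].

Fix $p<1$ and an integer $N>1/p$. Given a short arc $I$, choose zeros $z_1,\dots,z_N$ within $|I|/(10N)$ of the midpoints of the $N$ equal subarcs of $I$. Then $f=\prod_j(1-\bar z_jz)^{-1}$ belongs to $K_\theta\cap C(\overline{\mathbb D})$. It satisfies $|f|\gtrsim|I|^{-N}$ on $I$ and $\|f\|_p^p\lesssim|I|^{1-Np}$.

Every $\mu\in\mathcal C_p(\theta)$ therefore satisfies $\mu(I)\lesssim|I|$. Thus, for all $p<1$, the class $\mathcal C_p(\theta)$ consists exactly of the measures with bounded density.

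## 6. Proof of Theorem C

The function $x\log(e/x)$ is increasing on $(0,1]$. Also $T_a=\tilde k_a\otimes k_a$, so $\|T_a\|\asymp t(a)/(1-|a|)$.

**Lower bound** (due to Ma). Since $R_*\ge1$, we may assume $\delta<1/4$. Let $\delta<\delta'<1/2$. By Lemma 1(c), there is $a$ with $t(a)<\delta'$ and $\theta^\sharp(a)\le1/2$. Move $a$ to $0$, and apply (3.4) with $b=0$ and $f=zh$, where $h$ comes from Lemma 5. This gives
$$R_*\gtrsim\frac1{t(a)\log(e/t(a))}\ge\frac1{\delta'\log(e/\delta')}.$$
Now let $\delta'\downarrow\delta$.

**Upper bound.** Assume $\delta>0$. Since $\langle T_af,g\rangle=f(a)(Cg)(a)$, the Hahn–Banach theorem gives
$$\beta(T_a)\le\sup\{|h(a)|:h\in Y,\ \|h\|_1\le1\}.\tag{6.1}$$

We first prove that
$$|h(a)|\lesssim\frac{\|h\|_1}{(1-|a|)\log(e/t(a))}\qquad(h\in Y,\ a\in\mathbb D).\tag{6.2}$$
Applying $U_a$ to each factor of $h$ and rotating $\theta$, we may assume $a=0$ and $\theta(0)=s\ge0$. The function $\Psi=-\log(1-s\theta^2)$ belongs to $\theta^2H^\infty$, so $\int h\bar\Psi\,dm=0$. Since $|\operatorname{Im}\Psi|\le\pi/2$,
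$$|h(0)|\log\frac1{1-s^3}=\Big|\int h\,(\Psi-\bar\Psi)\,dm\Big|\le\pi\|h\|_1.$$
Together with $|h(0)|\le\|h\|_1$, this proves (6.2).

Now normalize so that $|\theta(0)|<1/2$. Lemma 1(a),(b) give $t\ge\delta/4$ on $\Omega^*$. Moreover,
$$d(b)\le20(1-|b|)\quad\Longrightarrow\quad t(b)\gtrsim\delta.\tag{6.3}$$
Indeed, choose $c\in\Omega$ with $|c-b|\le21(1-|b|)$. Put $z=c$ if $|c|\le|b|$, and $z=|b|c/|c|$ otherwise. Then $z\in\Omega^*$, $|z|\le|b|$ and $|z-b|\lesssim1-|b|$. So (2.1) gives $t(z)\lesssim t(b)$.

If $d(a)\le20(1-|a|)$, the required bound for $\beta(T_a)/\|T_a\|$ follows from (6.1)–(6.3).

Otherwise, put
$$\zeta=a/|a|,\qquad\ell=d(\zeta),\qquad b=(1-\ell)\zeta.$$
Then $19(1-|a|)<\ell\le1$. Also $d(b)\le2\ell$, so $t(b)\gtrsim\delta$ by (6.3).

For $z\in\Delta(\zeta,\ell)\setminus\mathbb T$, write $y(z)=\ell/\big|1-|z|\big|\ge1$. If also $|z|<1$, then (2.1) gives
$$t(z)\lesssim y(z)\,t(b),\qquad t(b)\lesssim y(z)\,t(z).\tag{6.4}$$
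The first inequality implies $\log(e/t(b))\lesssim y(z)^{1/2}\log(e/t(z))$. Apply (6.2) to $h$ and $\tilde h$, and use (2.2) outside $\mathbb D$. This gives
$$|h(z)|\lesssim\frac{y(z)^{3/2}\,\|h\|_1}{\ell\log(e/t(b))}\qquad(z\in\Delta(\zeta,\ell)\setminus\mathbb T).$$

The function $|h|^{1/2}$ is subharmonic on $\Delta(a,\ell/2)\subset\Delta(\zeta,\ell)$. The area mean of $y^{3/4}$ over this disc is bounded by an absolute constant. Therefore
$$|h(a)|\lesssim\frac{\|h\|_1}{\ell\log(e/t(b))}.$$
The second inequality in (6.4), at $z=a$, gives $\|T_a\|\gtrsim t(b)/\ell$. By (6.1),
$$\frac{\beta(T_a)}{\|T_a\|}\lesssim\frac1{t(b)\log(e/t(b))}\lesssim\frac1{\delta\log(e/\delta)}.\qquad∎$$
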